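\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\Te}{\Theta}

\title{Uniform Bounds and Large-Time Behavior of Large Solutions to the
One-Dimensional Compressible Navier-Stokes System with Zero or Small Heat Conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a viscous perfect polytropic gas without heat conduction, on the line or on a half-line. For initial data of any size, we show that the specific volume and the temperature stay between two positive constants for all time, and that the solution converges uniformly to a steady state of constant pressure. The initial volume and temperature need only be bounded, measurable and bounded away from zero, with a square integrable pressure disturbance. Contact discontinuities of any strength are therefore included. For $H^1$ data we also obtain bounds that are independent of both time and the heat conductivity as the latter tends to zero. The proofs rest on an entropy and a truncated energy estimate for the total stress.
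\end{abstract}

\section{Introduction}

In Lagrangian mass coordinates, the one-dimensional flow of a viscous perfect polytropic gas is governed by
\begin{gather}
v_t=u_x,\label{e1}\\
u_t+P_x=\mu\Big(\frac{u_x}{v}\Big)_x,\label{e2}\\
c_v\te_t+Pu_x=\ka\Big(\frac{\te_x}{v}\Big)_x+\mu\frac{u_x^2}{v},\qquad P=\frac{R\te}{v},\label{e3}
\end{gather}
for $x\in\Omega$ and $t>0$. Here $v>0$ is the specific volume, $u$ the velocity, $\te>0$ the temperature and $P$ the pressure. The viscosity $\mu$, the gas constant $R$ and the specific heat $c_v$ are positive constants. The heat conductivity is a constant $\ka\ge0$, and our main interest is in $\ka=0$.

We prescribe
\begin{equation}\label{ic}
(v,u,\te)(x,0)=(v_0,u_0,\te_0)(x),\qquad x\in\Omega,
\end{equation}
require that $(u,P)$ approach $(0,\bar P)$ at infinity for a constant $\bar P>0$, and treat two problems:

1) the Cauchy problem, $\Omega=\rr$;

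2) the problem with a fixed insulating wall,
\begin{equation}\label{bc}
\Omega=(0,\infty),\qquad u(0,t)=0,\quad \ka\te_x(0,t)=0.
\end{equation}
In the second case we always assume $u_0(0)=0$. Taking $\mu\bar P^{-1/2}$, $\mu/\bar P$, $\bar P^{1/2}$ and $\bar P/R$ as the units of $x,t,u$ and $\te$, we may and do assume that
\[
\mu=R=\bar P=1 .
\]
We write $\ga=1+1/c_v$ and $c_p=\ga c_v=c_v+1$.

The large-data theory goes back to Kanel \cite{kan} for barotropic flow, and to Kazhikhov and Shelukhin \cite{ks} for \eqref{e1}--\eqref{e3} with $\ka>0$ on a bounded interval. In unbounded domains Kazhikhov proved the following.

\begin{lemma}[\cite{ka,akm}]\label{lk}
Let $\ka>0$ and
\begin{equation}\label{h1}
v_0-1,\ u_0,\ \te_0-1\in H^1(\Omega),\qquad \inf v_0>0,\quad\inf\te_0>0 .
\end{equation}
Then both problems have a unique global solution with $v,\te>0$ such that, for every $T>0$,
\[
v-1,\,u,\,\te-1\in L^\infty(0,T;H^1),\qquad u_t,\,\te_t,\,v_{xt},\,u_{xx},\,\te_{xx}\in L^2(0,T;L^2).
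\]
\end{lemma}

Jiang \cite{ji1,ji2} bounded $v$ from above and below uniformly in time. Li and Liang did the same for $\te$ and determined the asymptotic state.

\begin{lemma}[\cite{ll}]\label{lll}
The solution of Lemma \ref{lk} satisfies $C_\ka^{-1}\le v,\te\le C_\ka$ on $\Omega\times[0,\infty)$, where $C_\ka$ depends on $\ka$, $\ga$ and the data. It converges uniformly to $(1,0,1)$ as $t\to\infty$.
\end{lemma}

There are now versions of this result for temperature-dependent coefficients \cite{lxu,wz} and for large perturbations of weak viscous contact waves \cite{hw,lliu}. All of them require a positive conductivity, which supplies a space-time bound for $\te_x$.

For $\ka=0$ there is no such bound, and the Shizuta--Kawashima condition \cite{sk} fails. Every triple $(\bar\te(x),0,\bar\te(x))$ is a steady state, and the entropy produced in a fluid particle remains in that particle forever. Liu and Zeng \cite{lz} found the large-time behavior for small smooth perturbations of a constant state; see Duan and Ma \cite{dm} for small solutions in three dimensions. For large data, global well-posedness was proved by Jinkai Li \cite{li} on a bounded interval and by Li and Xin \cite{lx} on the line with far-field vacuum, with estimates that depend on the time interval. Recently Gonin-Joubert \cite{gj} obtained $\ka$-independent estimates and the limit $\ka\to0$ for periodic flows. To our knowledge, it has remained open whether large solutions of the problems above with $\ka=0$ stay bounded and converge as $t\to\infty$, and whether $C_\ka$ in Lemma \ref{lll} stays bounded as $\ka\to0$. We answer both questions affirmatively.

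Introduce the effective pressure (minus the total stress) and the potential temperature,
\begin{equation}\label{def}
\pi\triangleq P-\frac{u_x}{v},\qquad \Te\triangleq vP^{1/\ga}=\te P^{-1/c_p}.
\end{equation}
Up to a constant, $c_p\ln\Te$ is the entropy. We denote by $P_0,\pi_0,\Te_0$ the initial values of $P,\pi,\Te$.

\begin{theorem}\label{t1}
Let $\ka=0$. Let $v_0,\te_0$ be positive measurable functions, and suppose that
\begin{equation}\label{h0}
N_0\triangleq\|(v_0,\te_0,v_0^{-1},\te_0^{-1})\|_{L^\infty}+\|u_0\|_{H^1}+\|P_0-1\|_{L^2}<\infty .
\end{equation}
Then both problems have a unique global solution with $v,\te>0$ such that, for every $T>0$,
\begin{equation}\label{cl}
\begin{cases}
v,\,\te,\,v^{-1},\,\te^{-1}\in C([0,T];L^\infty),\qquad u\in C([0,T];H^1),\\
\pi-1\in C([0,T];L^2)\cap L^2(0,T;H^1).
\end{cases}
\end{equation}
There is a constant $C_0$, depending only on $\ga$ and $N_0$, such that
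\begin{gather}
C_0^{-1}\le v,\te\le C_0\quad\text{a.e. in }\Omega\times[0,\infty),\label{r1}\\
\sup_{t\ge0}\big(\|u\|_{H^1}^2+\|P-1\|_{L^2}^2\big)+\int_0^\infty\big(\|u_x\|_{L^2}^2+\|u_x\|_{L^\infty}^2+\|u_t\|_{L^2}^2\big)dt\le C_0.\label{r2}
\end{gather}
Furthermore, there is a function $\te_\infty(x)$ with $\Te_0\le\te_\infty\le C_0$ and $\te_\infty-\Te_0\in L^1$ such that, for every $p\in(2,\infty]$,
\begin{equation}\label{r3}
\lim_{t\to\infty}\Big(\|(v-\te_\infty,u,\te-\te_\infty)(t)\|_{L^p}+\|u_x(t)\|_{L^2\cap L^\infty}\Big)=0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
Assume \eqref{h1}, and let $(v^\ka,u^\ka,\te^\ka)$ be the solution given by Lemma \ref{lk} for $\ka>0$ and by Theorem \ref{t1} for $\ka=0$. There are positive constants $\ka_0$ and $C_0$, depending only on $\ga$, $\|(v_0-1,u_0,\te_0-1)\|_{H^1}$, $\inf v_0$ and $\inf\te_0$, such that for all $\ka\in[0,\ka_0]$,
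\begin{gather}
C_0^{-1}\le v^\ka,\te^\ka\le C_0\quad\text{in }\Omega\times[0,\infty),\label{r4}\\
\sup_{t\ge0}\|(v^\ka-1,u^\ka,\te^\ka-1)\|_{H^1}^2+\int_0^\infty\big(\|P^\ka_x\|_{L^2}^2+\|u^\ka_x\|_{H^1}^2+\ka\|\te^\ka_x\|_{H^1}^2\big)dt\le C_0,\label{r5}\\
\|(v^\ka-v^0,u^\ka-u^0,\te^\ka-\te^0)(t)\|_{L^2}\le C_0e^{C_0t}\ka^{1/2},\qquad t\ge0.\label{r6}
\end{gather}
\end{theorem}

\begin{remark}
In Theorem \ref{t1}, $v_0$ and $\te_0$ need not be continuous or have limits at infinity. The theorem thus covers arbitrarily large disturbances of a contact discontinuity of any strength, or of any layered medium. The limit state depends on the disturbance: by \eqref{lim} below, $\te_\infty=\Te_0$ only if the solution is steady. We do not obtain decay rates such as those proved for small data in \cite{lz}.
\end{remark}

\begin{remark}
The limits $t\to\infty$ and $\ka\to0$ do not commute. Indeed, data with $u_0=0$ and $v_0=\te_0\not\equiv1$ are steady for $\ka=0$, but relax to $(1,0,1)$ for every $\ka>0$. Hence \eqref{r6} cannot hold uniformly in time, and the factor $\ka$ in \eqref{r5} cannot be dropped.
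\end{remark}

Let us describe the proof. The key idea of Li and Liang \cite{ll} is to test the temperature equation with $(\te-2)_+$ and to cancel the viscous heating by means of the momentum equation. What remains is bounded by $\int\sup_x(\te-3/2)_+^2\,dt$, and this is absorbed because the hot set carries a bounded amount of heat. For $\ka=0$ the temperature does not diffuse, so we apply this idea to $\pi$. This quantity solves a parabolic equation without a viscous heating term (see \eqref{pi}), which was used on finite time intervals in \cite{li,lx}; see also \cite{cd} for barotropic flow.

The absorption in \cite{ll} starts from the weighted bound on $\te_x$ given by the second law. The second law gives no such bound on $\pi_x$. We obtain one from a second entropy, $\int(u^2/2+vG(\pi))\,dx$, which does not involve the background profile (see \eqref{G2}). This entropy is exact only for positive $\pi$, and we modify it near $\pi=0$ so that the error is either of good sign or small. The truncation argument then gives $\pi_x\in L^2(0,\infty;L^2)$, with no upper bound on $v$ or $\te$ being used. Next, $P$ relaxes to $\pi$ through an ordinary differential equation. From this we deduce that the entropy produced in each particle during $0<t<\infty$ is uniformly bounded (see \eqref{w}), which is what bounds $v$ and $\te$. For small $\ka>0$ the heat flux is a perturbation in these steps, although it changes $\Te$ by an amount of order one. That change is controlled by an approximate maximum principle (see \eqref{mp}).

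\section{Proof of Theorem \ref{t1}}

Extending $u$ as an odd function and $v,\te$ as even functions reduces problem 2) to problem 1); the symmetry is preserved by uniqueness. So from now on $\Omega=\rr$. We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\rr)$ and $L^\infty(\rr)$, and $\int$ for the integral over $\rr$. We often use
\begin{equation}\label{sob}
\|f\|_\infty^2\le2\|f\|\,\|f_x\|,\qquad f\in H^1(\rr).
\end{equation}

Put $w\triangleq u_x/v=P-\pi$ and $q\triangleq\ka\te_x/v$. Then \eqref{e1}--\eqref{e3} read
\begin{equation}\label{sys}
v_t=u_x=\te-v\pi,\qquad u_t+\pi_x=0,\qquad c_v\te_t+\pi u_x=q_x .
\end{equation}
Differentiating $v\pi=\te-u_x$, $P=\te/v$ and $c_p\ln\Te=c_v\ln\te+\ln v$ in time, we find
\begin{gather}
v\pi_t+\ga\pi u_x=\pi_{xx}+(\ga-1)q_x,\label{pi}\\
P_t=f(P,\pi)+(\ga-1)\frac{q_x}{v},\qquad f(P,\pi)\triangleq(\pi-P)\big(P+(\ga-1)\pi\big),\label{P}\\
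c_p(\ln\Te)_t=\frac{w^2}{P}+\frac{q_x}{\te}.\label{Te}
\end{gather}

We first settle the local theory for the rough data of Theorem \ref{t1}.

\begin{lemma}\label{loc}
Let $\ka=0$ and assume \eqref{h0}. There is $T>0$, depending only on $\ga$ and $N_0$, such that a solution in the class \eqref{cl} exists on $[0,T]$. It satisfies $\sqrt t\,\pi_t\in L^2(0,T;L^2)$. Solutions in the class \eqref{cl} are unique.
\end{lemma}

{\it Proof.} In the existence part, $C$ depends only on $\ga$ and $N_0$. For $T\le1$, $\eta\in C([0,T];L^2)$ and a source $F$, set
\[
|\eta|_X=\sup_{t\le T}\|\eta\|+\Big(\int_0^T\big(\|\eta_x\|^2+t\|\eta_t\|^2\big)\Big)^{1/2},\qquad
|F|_Y=\int_0^T\|F\|+\Big(\int_0^Tt\|F\|^2\Big)^{1/2}.
\]
By \eqref{sob}, $\|\eta\|_{L^4(0,T;L^\infty)}\le C|\eta|_X$. The operator $-v_0^{-1}\partial_x^2$ is self-adjoint and nonnegative in $L^2(v_0\,dx)$. Hence the problem
\begin{equation}\label{lin}
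v_0\hat\eta_t-\hat\eta_{xx}=F,\qquad\hat\eta(0)=\pi_0-1,
\end{equation}
has a unique solution, and the multipliers $\hat\eta$ and $t\hat\eta_t$ give $|\hat\eta|_X\le C_1(\|\pi_0-1\|+|F|_Y)$.

Given $\eta$ with $|\eta|_X\le C_1\|\pi_0-1\|+1$, put $\pi=1+\eta$ and solve the linear equations
\[
v_t=g,\qquad c_v\te_t=-\pi g,\qquad g\triangleq\te-v\pi,
\]
in $L^\infty$ with data $v_0,\te_0$. The $L^1(0,T;L^\infty)$ norm of their coefficients is at most $CT^{1/2}$. So, for small $T$, $v$ and $\te$ lie between $1/(2N_0)$ and $2N_0$, and $\|v(t)-v_0\|_\infty\le Ct^{3/4}$. Since
\[
g=(\te-v)-v\eta,\qquad(\te-v)_t=-(1+(\ga-1)\pi)g,
\]
Gronwall's inequality gives $\sup_t\|g\|\le C$. For two functions $\eta_1,\eta_2$ the same equations give
\[
T^{-1/2}\|(\te_1-\te_2)(t)\|_\infty+t^{-3/4}\|(v_1-v_2)(t)\|_\infty+\|(g_1-g_2)(t)\|\le C|\eta_1-\eta_2|_X .
\]
It follows that $F(\eta)\triangleq(v_0-v)\eta_t-\ga\pi g$ satisfies
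\[
|F(\eta)|_Y\le CT^{3/4},\qquad|F(\eta_1)-F(\eta_2)|_Y\le CT^{3/4}|\eta_1-\eta_2|_X .
\]
For small $T$, the map $\eta\mapsto\hat\eta$ defined by \eqref{lin} with $F=F(\eta)$ is therefore a contraction of the ball into itself. Its fixed point solves $v\pi_t+\ga\pi g=\pi_{xx}$, whence $g_t=-\pi_{xx}$. As $g(0)=u_0'$, the function $u\triangleq u_0-\int_0^t\pi_x\,d\tau$ satisfies $u_x=g$. Thus \eqref{sys} and \eqref{cl} hold.

We prove uniqueness in a form that will be needed again. Let $(v,u,\te)$ be a solution with $\ka\ge0$ and $(\tilde v,\tilde u,\tilde\te)$ a solution with $\ka=0$ and the same data. Suppose that $v,\te,\tilde v,\tilde\te\in[K^{-1},K]$. Denote the difference by $(\phi,\psi,\zeta)$, and put $\beta=1+\|u_x\|_\infty+\|\tilde u_x\|_\infty\in L^2(0,T)$. Then
\[
\Big|\pi-\tilde\pi+\frac{\psi_x}{v}\Big|\le C_K\beta(|\phi|+|\zeta|),\qquad
|\pi u_x-\tilde\pi\tilde u_x|\le C_K\beta|\psi_x|+C_K\beta^2(|\phi|+|\zeta|).
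\]
Testing the differences of the equations \eqref{sys} with $\phi,\psi,\zeta$ gives
\begin{equation}\label{diff}
\frac{d}{dt}\int(\phi^2+\psi^2+c_v\zeta^2)+\frac1K\|\psi_x\|^2\le C_K\beta^2\|(\phi,\zeta)\|^2+\|q_x\|^2 .
\end{equation}
For $\ka=0$, Gronwall's inequality shows that the difference vanishes. This proves Lemma \ref{loc}.

\medskip
The next four lemmas serve both theorems. In them, $(v,u,\te)$ is a solution on $[0,T]$, either with $\ka=0$ and data \eqref{h0}, or with $\ka>0$ and data \eqref{h1}. We suppose that
\begin{equation}\label{A}
\Te\ge\tfrac12\inf\Te_0\quad\text{on }\rr\times[0,T],\qquad\int_0^T\|q\|^2dt\le1 .
\end{equation}
For $\ka=0$ this is automatic, by \eqref{Te}. The letters $C$ and $c$ denote positive constants that depend only on the quantities allowed in the corresponding theorem, and never on $T$ or $\ka$.

\begin{lemma}\label{en}
Let $\Phi(z)=z-1-\ln z$, and let $\bar\te=\te_0$ if $\ka=0$ and $\bar\te=1$ if $\ka>0$. Whether or not \eqref{A} holds, we have
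\begin{equation}\label{ent}
\sup_{t\le T}\int\Big(u^2+\Phi\big(v/\bar\te\big)+\Phi\big(\te/\bar\te\big)\Big)+\int_0^T\!\!\int\Big(\frac{w^2}{P}+\ka\frac{\te_x^2}{v\te^2}\Big)\le C .
\end{equation}
Moreover, for every $t\le T$ and every interval $I$ of length one,
\begin{equation}\label{av}
c\le\int_Iv\le C,\qquad\int_I\te\le C,\qquad\int_{\{P\le1/2\}}(1+v)\le C .
\end{equation}
\end{lemma}

{\it Proof.} By \eqref{sys} and \eqref{Te},
\[
\Big(\frac{u^2}{2}+\bar\te\Phi(v/\bar\te)+c_v\bar\te\Phi(\te/\bar\te)\Big)_t+\bar\te\frac{w^2}{P}=-\big(u(\pi-1)\big)_x+\Big(1-\frac{\bar\te}{\te}\Big)q_x .
\]
Integration gives \eqref{ent}, and Jensen's inequality gives the first two estimates in \eqref{av}. If $P\le1/2$, then either $v/\bar\te\ge3/2$, or $v/\bar\te<3/2$ and $\te/\bar\te<3/4$. In both cases $\Phi(v/\bar\te)+\Phi(\te/\bar\te)\ge c(1+v)$. This yields the last estimate and proves Lemma \ref{en}.

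\medskip
The lower bound for $v$ follows from a local form of the representation formula of \cite{ks,ka,ji1}, combined with the lower bound for the entropy.

\begin{lemma}\label{low}
Under \eqref{A}, $v\ge c$ on $\rr\times[0,T]$.
\end{lemma}

{\it Proof.} Fix $\tau\ge0$, and for $\tau\le t\le\min\{\tau+1,T\}$ let $\Pi(x,t)=\int_\tau^t\pi(x,s)\,ds$. Since $\Pi_x=u(\cdot,\tau)-u(\cdot,t)$, \eqref{ent} shows that the oscillation of $\Pi(\cdot,t)$ on unit intervals is at most $C$. Integrate the identity $(ve^\Pi)_t=\te e^\Pi$ over $(y,y+1)\times(\tau,t)$ and use \eqref{av}. This gives
\[
e^{\Pi(y,t)}\le C+C\int_\tau^te^{\Pi(y,s)}ds ,
\]
so $\Pi\le C$. Next, \eqref{sys} and \eqref{A} give $(v^\ga)_t+\ga\pi v^\ga=\ga\Te^\ga\ge c$. Hence, with $t_0=(t-1)_+$,
\[
v^\ga(x,t)\ge v^\ga(x,t_0)e^{-\ga\int_{t_0}^t\pi}+c\int_{t_0}^te^{-\ga\int_\tau^t\pi}\,d\tau\ge c\,v^\ga(x,t_0)+c\,(t-t_0).
\]
The first term is at least $c$ if $t\le1$, and the second is if $t\ge1$. This proves Lemma \ref{low}.

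\medskip
We now come to the main estimate.

\begin{lemma}\label{key}
Under \eqref{A},
\begin{equation}\label{k}
\sup_{t\le T}\int v(\pi-1)^2+\int_0^T\big(\|\pi_x\|^2+\|\pi-1\|_\infty^4\big)dt\le C .
\end{equation}
\end{lemma}

{\it Proof.} Let $H\in C^1(\rr)$ satisfy $H(1)=H'(1)=0$, with $H''$ bounded and piecewise continuous. Multiplying \eqref{pi} by $H'(\pi)$ gives
\begin{equation}\label{ren}
\frac{d}{dt}\int vH(\pi)+\int H''(\pi)\pi_x^2=\int\big(H(\pi)-\ga\pi H'(\pi)\big)u_x-(\ga-1)\int H''(\pi)\pi_xq .
\end{equation}
For $\ka=0$ this is legitimate because $\pi_t$ and $\pi_{xx}$ are square integrable away from $t=0$. For $\ka>0$ it follows by mollification in time, since $\pi-1\in L^2(0,T;H^1)$, $\pi_t\in L^2(0,T;H^{-1})$, and multiplication by $v^{\pm1}$ is bounded on $H^1$. We proceed in three steps.

{\it Step 1.} For $\de\in(0,1/4)$ to be chosen, define $G$ by
\[
G(1)=G'(1)=0,\qquad G''(z)=\ga^{-1}\max\{z,\de\}^{1/\ga-2}.
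\]
For $z\ge\de$ we have $G(z)=c_vz+1-c_pz^{1/\ga}$, and so $G-\ga zG'=1-z$. The function $G-\ga zG'+z-1$ is $C^1$, and its second derivative equals $(1-2\ga)G''(\de)$ for $z<\de$. Therefore
\[
G(z)-\ga zG'(z)=1-z-(\ga-\tfrac12)G''(\de)(\de-z)_+^2,\qquad z\in\rr .
\]
Adding $\frac{d}{dt}\int u^2/2=\int(\pi-1)u_x$ to \eqref{ren} with $H=G$, we obtain
\begin{equation}\label{G1}
\begin{aligned}
&\frac{d}{dt}\int\Big(\frac{u^2}{2}+vG(\pi)\Big)+\int G''(\pi)\pi_x^2\\
&\quad=-(\ga-\tfrac12)G''(\de)\int(\de-\pi)_+^2u_x-(\ga-1)\int G''(\pi)\pi_xq\triangleq I_1+I_2 .
\end{aligned}
\end{equation}

Since $u_x=v(P-\pi)$, only the set $\{0<P<\pi<\de\}$ contributes positively to $I_1$, and there $|u_x|\le\de v$. Put $m(t)=\sup_x\min\{(\de-\pi)_+,\de\}$. By \eqref{av},
\[
I_1\le\ga\de G''(\de)\,m^2\int_{\{P\le1/2\}}v\le C\de G''(\de)\,m^2 ,
\]
with $C$ independent of $\de$.

Let $D(t)=\int w^2/P$. Where $\pi<1/4$ and $P>1/2$, we have $w>P/2$ and thus $w^2/P>1/8$. Together with \eqref{av}, this shows that $|\{\pi<\de\}|\le C(1+D)$. Since $\pi\to1$ as $|x|\to\infty$,
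\[
m^2\le\Big(\int_{\{\pi<\de\}}|\pi_x|\Big)^2\le C(1+D)\int_{\{\pi<\de\}}\pi_x^2 .
\]
We use this when $D\le1$, and $m^2\le1\le D$ otherwise. The result is
\[
I_1\le C_2\de\int G''(\pi)\pi_x^2+C_2\de G''(\de)D ,
\]
with $C_2$ independent of $\de$. Now fix $\de<1/4$ with $C_2\de\le1/4$. As $G''$ is bounded, $I_2\le\frac14\int G''(\pi)\pi_x^2+C\|q\|^2$ and $\int v_0G(\pi_0)\le C$. Integrating \eqref{G1} and using \eqref{ent} and \eqref{A}, we arrive at
\begin{equation}\label{G2}
\sup_{t\le T}\int vG(\pi)+\int_0^T\!\!\int G''(\pi)\pi_x^2\le C .
\end{equation}
By convexity, $G(z)\ge cz$ for $z\ge3/2$. Hence Lemma \ref{low} gives
\begin{equation}\label{hot}
\sup_{t\le T}\int_{\{\pi>3/2\}}\pi\le C .
\end{equation}

{\it Step 2.} The weight $G''$ degenerates for large $\pi$. To remove it we truncate, following \cite{ll}. Take $H(z)=\frac12(z-2)_+^2$ in \eqref{ren}. The function $H-\ga zH'$ is continuous and vanishes for $z\le2$, and its derivative is bounded by $2\ga z$ for $z>2$. Integration by parts yields
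\[
\frac12\frac{d}{dt}\int v(\pi-2)_+^2+\int_{\{\pi>2\}}\pi_x^2\le C\int_{\{\pi>2\}}\big(\pi|u|+|q|\big)|\pi_x| .
\]
On $\{\pi>2\}$ we have $\pi\le4(\pi-3/2)$, and $\|u\|\le C$ by \eqref{ent}. Therefore
\begin{equation}\label{tr}
\frac{d}{dt}\int v(\pi-2)_+^2+\int_{\{\pi>2\}}\pi_x^2\le C\sup_x(\pi-3/2)_+^2+C\|q\|^2 .
\end{equation}

{\it Step 3.} By \eqref{hot}, for any $\ve>0$,
\[
\begin{aligned}
\sup_x(\pi-3/2)_+^2&\le\Big(\int_{\{\pi>3/2\}}|\pi_x|\Big)^2\le C\int_{\{\pi>3/2\}}\frac{\pi_x^2}{\pi}\\
&\le\ve\int_{\{\pi>2\}}\pi_x^2+C(\ve)\int G''(\pi)\pi_x^2 .
\end{aligned}
\]
The last inequality follows by splitting the integral at a large value of $\pi$. Insert this into \eqref{tr}, take $\ve$ small, and use \eqref{G2} and \eqref{A}. We get
\[
\sup_{t\le T}\int v(\pi-2)_+^2+\int_0^T\!\!\int_{\{\pi>2\}}\pi_x^2\le C .
\]
For $z\le3$ we have $G''(z)\ge c$ and $G(z)\ge c(z-1)^2$. So this estimate and \eqref{G2} bound the first two terms in \eqref{k}. The third is then bounded by \eqref{sob} and Lemma \ref{low}. This proves Lemma \ref{key}.

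\medskip
Write $\lambda(t)=\|\pi(t)-1\|_\infty$. We shall use the elementary fact that
\begin{equation}\label{el}
\int_0^T\ell^4dt\le C\quad\Longrightarrow\quad\int_\tau^t|\ell|\,ds\le\ve(t-\tau)+C(\ve),\qquad0\le\tau\le t\le T,\quad\ve>0 .
\end{equation}
The next lemma transfers the information on $\pi$ to solutions of the equation \eqref{P} without its last term.

\begin{lemma}\label{ode}
Assume \eqref{A}, and let $Q_0$ be measurable with $c\le Q_0\le C$. Then the solution of
\begin{equation}\label{Q}
Q_t=f(Q,\pi),\qquad Q(\cdot,0)=Q_0,
\end{equation}
exists on $[0,T]$ and has the following properties.

{\rm(a)} $c\le Q\le C$ and $\int_0^T\|Q-1\|_\infty^4dt\le C$. If \eqref{A} holds for all $T$, then $\|Q(t)-1\|_\infty\to0$ as $t\to\infty$.

{\rm(b)} Two such solutions satisfy $|Q-\tilde Q|\le Ce^{-t}|Q_0-\tilde Q_0|$.

{\rm(c)} If $Q_0'\in L^2$, then $\sup_{t\le T}\|Q_x\|^2+\int_0^T\|Q_x\|^2dt\le C(1+\|Q_0'\|^2)$.
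\end{lemma}

{\it Proof.} Note that
\[
f(Q,\pi)=-Q^2+(2-\ga)\pi Q+(\ga-1)\pi^2=\ga Q(\pi-Q)+(\ga-1)(\pi-Q)^2 .
\]
As long as $Q>0$, the first form gives $Q_t\le-Q+C(1+\lambda^4)$, so $Q\le C$ by \eqref{k}. The second form shows that $z=Q^{-1/\ga}$ satisfies
\[
z_t+\pi z\le Q^{1-1/\ga}\le C .
\]
By \eqref{k} and \eqref{el}, $\int_\tau^t\pi\,ds\ge(t-\tau)/2-C$, and hence $z\le C$. Thus $Q$ exists on $[0,T]$ and $c\le Q\le C$.

Next, $f(Q,1)=-(Q+\ga-1)(Q-1)$ and $|f(Q,\pi)-f(Q,1)|\le C(\lambda+\lambda^2)$. Therefore
\[
\|Q(t)-1\|_\infty\le Ce^{-(\ga-1)t}+C\int_0^te^{-(\ga-1)(t-\tau)}(\lambda+\lambda^2)\,d\tau .
\]
Since $\lambda$ is bounded in $L^4(0,T)$ and $\lambda^2$ in $L^2(0,T)$, the rest of (a) follows from Young's convolution inequality.

Now let $\tilde Q$ solve \eqref{Q} with data $\tilde Q_0$ and with $\pi$ replaced by $\tilde\pi=\pi(\cdot+h,\cdot)$, $h\in\rr$. Then
\[
(Q-\tilde Q)_t+\big(Q+\tilde Q+(\ga-2)\pi\big)(Q-\tilde Q)=\big((2-\ga)\tilde Q+(\ga-1)(\pi+\tilde\pi)\big)(\pi-\tilde\pi).
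\]
The coefficient on the left differs from $\ga>1$ by a function bounded in $L^4(0,T;L^\infty)$. By \eqref{el}, its integral over $(\tau,t)$ is at least $t-\tau-C$. Consequently
\[
|Q-\tilde Q|(x,t)\le Ce^{-t}|Q_0-\tilde Q_0|(x)+C\int_0^te^{-(t-\tau)}(1+\lambda)|\pi-\tilde\pi|(x,\tau)\,d\tau .
\]
For $h=0$ this is (b). Taking $\tilde Q_0=Q_0(\cdot+h)$, dividing by $|h|$ and using the Cauchy--Schwarz inequality, we find
\[
\|Q_x(t)\|^2\le Ce^{-2t}\|Q_0'\|^2+C\int_0^te^{-(t-\tau)}\|\pi_x\|^2d\tau .
\]
Together with \eqref{k}, this gives (c) and proves Lemma \ref{ode}.

\medskip
For the rest of this section $\ka=0$.

\begin{lemma}\label{glob}
The solution of Lemma \ref{loc} is global and satisfies \eqref{r1} and \eqref{r2}.
\end{lemma}

{\it Proof.} Let the solution exist on $[0,T]$. By \eqref{P}, $P$ solves \eqref{Q}, so $c\le P\le C$. Then \eqref{ent} gives $\int_0^T\|w\|^2dt\le C$.

The function $P$ need not be differentiable in $x$, so we compare it with the solution $Q$ of \eqref{Q} with $Q_0=1$. By Lemma \ref{ode}(b),
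\[
\|P-Q\|+\|P-Q\|_\infty\le Ce^{-t}.
\]
Hence $Q-\pi=w-(P-Q)$ is bounded in $L^2(0,T;L^2)$. By \eqref{k} and Lemma \ref{ode}(c), so is its $x$-derivative. Now \eqref{sob} yields $\int_0^T\|Q-\pi\|_\infty^2dt\le C$, and therefore
\begin{equation}\label{w}
\int_0^T\big(\|w\|^2+\|w\|_\infty^2\big)dt\le C .
\end{equation}

By \eqref{Te} and \eqref{w}, $\Te_0\le\Te\le C$. Since $v=\Te P^{-1/\ga}$ and $\te=\Te P^{1/c_p}$, the bounds \eqref{r1} hold on $[0,T]$. Then \eqref{ent} gives $\|u\|+\|P-1\|\le C$, and \eqref{k} gives $\|u_x\|=\|v(P-\pi)\|\le C$. With \eqref{w} and $u_t=-\pi_x$, this is \eqref{r2} on $[0,T]$.

In particular, the quantity \eqref{h0} evaluated at time $t$ is bounded independently of $t$. So Lemma \ref{loc} continues the solution to all times. Applying it on overlapping intervals also shows that $\pi_t\in L^2_{\rm loc}(0,\infty;L^2)$. This proves Lemma \ref{glob}.

\medskip
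The following lemma completes the proof of Theorem \ref{t1}.

\begin{lemma}\label{asy}
The function
\begin{equation}\label{lim}
\te_\infty(x)\triangleq\Te_0(x)\exp\Big(\frac1{c_p}\int_0^\infty\frac{w^2}{P}(x,t)\,dt\Big)
\end{equation}
satisfies $\Te_0\le\te_\infty\le C$, $\te_\infty-\Te_0\in L^1$, and \eqref{r3}.
\end{lemma}

{\it Proof.} By \eqref{Te} and \eqref{w}, $\te_\infty$ is bounded and $\te_\infty-\Te(t)\to0$ in $L^1\cap L^\infty$. By Lemma \ref{ode}(a), $\|P-1\|_\infty\to0$, while $\|P-1\|\le C$. Hence $v-\te_\infty$ and $\te-\te_\infty$ are bounded in $L^2$ and tend to zero in $L^\infty$.

For the velocity, multiply \eqref{pi} by $\pi_t$. For $t\ge1$ this gives
\[
\frac{d}{dt}\|\pi_x\|^2+c\|\pi_t\|^2\le C\|\pi u_x\|^2\le C\|u_x\|^2+C\|\pi-1\|^2\|u_x\|_\infty^2 .
\]
The right side is integrable over $(1,\infty)$, and so is $\|\pi_x\|^2$. It follows that $\|\pi_x(t)\|\to0$ and $\pi_t\in L^2(1,\infty;L^2)$. In particular $\lambda(t)\to0$, and thus $\|u_x\|_\infty=\|v(P-\pi)\|_\infty\to0$.

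Moreover, $u_x$ and $u_{xt}=-v\pi_t-\ga\pi u_x$ both belong to $L^2(1,\infty;L^2)$, so $\|u_x(t)\|\to0$. By \eqref{sob}, $\|u(t)\|_\infty\to0$. Interpolation with the $L^2$ bounds gives \eqref{r3}. This proves Lemma \ref{asy}.

\section{Proof of Theorem \ref{t2}}

Let $0<\ka\le1$, and let $(v,u,\te)$ be the solution of Lemma \ref{lk}. Put $a=v_x/v$ and $b=\te_x/\te$, so that
\[
P_x=P(b-a),\qquad q=\ka Pb .
\]
Since $(v-1,u,\te-1)\in C([0,\infty);H^1)$, the function
\[
N(T)\triangleq\sup_{t\le T}\Big(\|(v,\te,v^{-1},\te^{-1})\|_\infty+\|(a,b)\|^2\Big)+\int_0^T\big(\|P_x\|^2+\ka\|b_x\|^2\big)dt
\]
is finite and continuous. We show that any bound on $N$ improves to a fixed one when $\ka$ is small.

\begin{lemma}\label{boot}
There is a constant $C_*\ge N(0)$, depending only on the quantities listed in Theorem \ref{t2}, with the following property. For each $M\ge1$ there is $\ka(M)\in(0,1]$, depending only on $M$ and those quantities, such that $N(T)\le M$ and $\ka\le\ka(M)$ imply $N(T)\le C_*$.
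\end{lemma}

{\it Proof.} We write $C_M$ for constants that may depend on $M$; the constants $C$ and $c$ do not. The number $\ka(M)$ is decreased finitely many times in the four steps below.

{\it Step 1.} By \eqref{ent}, $\ka\int_0^T\|b\|^2dt\le C_M$, and then \eqref{sob} gives $\ka\int_0^T\|b\|_\infty^2dt\le C_M$. Since $q_x=\ka(Pb_x+bP_x)$ and $\sup_t\|P_x\|\le C_M$, we obtain
\begin{equation}\label{q}
\int_0^T\big(\|q\|^2+\|q_x\|^2\big)dt\le C_M\ka .
\end{equation}

{\it Step 2.} We claim that, for small $\ka$,
\begin{equation}\label{mp}
\tfrac12\inf\Te_0\le\Te(x,t)\le2L(t),\qquad L(t)\triangleq2(\sup\Te_0)\exp\Big(\frac1{c_p}\int_0^t\Big\|\frac{w^2}{P}\Big\|_\infty d\tau\Big).
\end{equation}
Note that $\inf\Te_0\le1$ and $L\ge2$. With $\rho=P^{-1/c_p}=\Te/\te$, we have
\[
c_p\Te_t=\Te\frac{w^2}{P}+\rho q_x,\qquad q=\ka\frac{\Te_x-\te\rho_x}{v\rho},\qquad|\rho_x|\le C_M|P_x| .
\]
Let $h_1=(\inf\Te_0-\Te)_+$ and $h_2=(\Te/L-1)_+$. Both vanish at $t=0$, and $\|h_i\|_\infty+\|h_{ix}\|\le C_M$. Since $c_p\Te_t\ge\rho q_x$, integration by parts gives
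\[
\frac{c_p}{2}\frac{d}{dt}\|h_1\|^2\le\int(\rho h_1)_xq=-\ka\int_{\{h_1>0\}}\frac1v\Big(h_{1x}+\frac{h_1\rho_x}{\rho}\Big)\big(h_{1x}+\te\rho_x\big).
\]
Similarly, $c_p(\Te/L)_t\le\rho q_x/L$ gives
\[
\frac{c_p}{2}\frac{d}{dt}\|h_2\|^2\le-\frac1L\int(\rho h_2)_xq=-\ka\int_{\{h_2>0\}}\frac1v\Big(h_{2x}+\frac{h_2\rho_x}{\rho}\Big)\Big(h_{2x}-\frac{\te\rho_x}{L}\Big).
\]
By Cauchy's inequality, both right sides are at most $C_M\ka\|P_x\|^2$. Hence $\|h_i\|^2\le C_M\ka$, and \eqref{sob} gives $\|h_i\|_\infty\le C_M\ka^{1/4}$. This proves \eqref{mp}.

By \eqref{q} and \eqref{mp}, the condition \eqref{A} holds for small $\ka$. So Lemmas \ref{low}--\ref{ode} apply, with constants independent of $M$.

{\it Step 3.} Let $Q$ solve \eqref{Q} with $Q_0=P_0$, and put $Z=P-Q$. By \eqref{P},
\[
Z_t+\big(w+Q+(\ga-1)\pi\big)Z=(\ga-1)\frac{q_x}{v},\qquad Z(\cdot,0)=0 .
\]
Since $w=(\ln v)_t$, we have $\int_\tau^tw\,ds\ge-C_M$. By \eqref{k}, \eqref{el} and Lemma \ref{ode}(a), we also have $\int_\tau^t(Q+(\ga-1)\pi)\,ds\ge t-\tau-C$. Thus
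\[
|Z(x,t)|\le C_M\int_0^te^{-(t-\tau)}|q_x(x,\tau)|\,d\tau ,
\]
and \eqref{q} yields $\sup_t\|Z\|^2+\int_0^T\|Z\|^2dt\le C_M\ka$. On the other hand, $N(T)\le M$ and Lemma \ref{ode}(c) give $\sup_t\|Z_x\|^2+\int_0^T\|Z_x\|^2dt\le C_M$. By \eqref{sob},
\begin{equation}\label{Z}
\sup_{t\le T}\|Z\|_\infty^2+\int_0^T\big(\|Z\|^2+\|Z\|_\infty^2\big)dt\le C_M\ka^{1/2}.
\end{equation}

For small $\ka$, \eqref{Z} and Lemma \ref{ode}(a) imply $c\le P\le C$ and $\int_0^T\|P-1\|_\infty^4dt\le C$. Then $\int_0^T\|w\|^2dt\le C$ by \eqref{ent}. Hence $Q-\pi=w-Z$ is bounded by $C$ in $L^2(0,T;L^2)$. By \eqref{k} and Lemma \ref{ode}(c), so is its $x$-derivative. Using \eqref{sob}, \eqref{Z} and $\|w\|_\infty\le\|P-1\|_\infty+\lambda$, we conclude that
\begin{equation}\label{w2}
\int_0^T\big(\|w\|^2+\|w\|_\infty^2+\|w\|_\infty^4\big)dt\le C .
\end{equation}
In particular $L\le C$. So \eqref{mp} and \eqref{def} give
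\begin{equation}\label{pt}
c\le v,\te\le C\quad\text{on }\rr\times[0,T].
\end{equation}

{\it Step 4.} It remains to estimate the derivatives. We have
\[
a_t=w_x=P_x-\pi_x,\qquad c_v(\ln\te)_t=-w+\frac{w^2}{P}+\ka\Big(\frac{b_x}{v}+\frac{bP_x}{\te}\Big).
\]
Multiply the first equation by $a$ and the second by $-b_x$. Since $a-b=-P_x/P$, integration gives
\begin{equation}\label{ab}
\begin{aligned}
&\frac12\frac{d}{dt}\int(a^2+c_vb^2)+\int\frac{P_x^2}{P}+\ka\int\frac{b_x^2}{v}\\
&\quad=\int\frac{\pi_xP_x}{P}+\int b\Big(\frac{2w(P_x-\pi_x)}{P}-\frac{w^2P_x}{P^2}\Big)-\ka\int\frac{bb_xP_x}{\te}\triangleq J_1+J_2+J_3 .
\end{aligned}
\end{equation}
By \eqref{pt} and Cauchy's inequality,
\[
J_1+J_2\le\frac14\int\frac{P_x^2}{P}+C\|\pi_x\|^2+C\big(\|w\|_\infty^2+\|w\|_\infty^4\big)\|b\|^2 .
\]
By \eqref{sob} and Young's inequality,
\[
J_3\le C\ka\|b\|^{1/2}\|b_x\|^{3/2}\|P_x\|\le\frac\ka2\int\frac{b_x^2}{v}+C\ka\|b\|^2\|P_x\|^4\le\frac\ka2\int\frac{b_x^2}{v}+C_M\ka\int\frac{P_x^2}{P}.
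\]
Take $\ka$ so small that $C_M\ka\le1/4$. Then \eqref{ab}, \eqref{k}, \eqref{w2} and Gronwall's inequality give
\[
\sup_{t\le T}\|(a,b)\|^2+\int_0^T\big(\|P_x\|^2+\ka\|b_x\|^2\big)dt\le C .
\]
Together with \eqref{pt}, this proves Lemma \ref{boot}.

\medskip
We can now finish the proof of Theorem \ref{t2}.

\begin{lemma}\label{fin}
The estimates \eqref{r4}--\eqref{r6} hold with $\ka_0=\ka(2C_*)$.
\end{lemma}

{\it Proof.} Let $0<\ka\le\ka_0$. By Lemma \ref{boot} and the continuity of $N$, we have $N(T)\le C_*$ for every $T$. This gives \eqref{r4}. It also shows that \eqref{k}, \eqref{q} and \eqref{w2} hold for every $T$, with $M=2C_*$. In view of \eqref{ent} and Step 1 above, \eqref{r5} then follows from the identities
\[
u_x=vw=v(P-\pi),\qquad u_{xx}=v(aw+P_x-\pi_x),\qquad\te_{xx}=\te(b_x+b^2).
\]

Next, apply \eqref{diff} to the solutions with conductivities $\ka$ and $0$. By \eqref{r2} and \eqref{w2}, $\int_0^t\beta^2d\tau\le C(1+t)$, and by \eqref{q}, $\int_0^\infty\|q_x\|^2dt\le C\ka$. Gronwall's inequality gives \eqref{r6}. Finally, \eqref{r4} and \eqref{r5} for $\ka=0$ follow from \eqref{r6} and weak lower semicontinuity. This proves Lemma \ref{fin}.

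\end{document}
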